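# Oscillations of $K^0$ Mesons: a Low-Energy Theorem for the Mass Difference and the Phase Volume Transitions in the Standard Model and in the Model of Dynamical Analogy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The coupling of soft pions to the complete $K^0\to\bar K^0$ amplitude, including its long-distance and absorptive parts, is obtained from two-flavour chiral symmetry. It fixes the leading chiral logarithm of the full $K_L$–$K_S$ mass difference $\Delta m$ and the leading two-photon $\Delta S=2$ amplitude.

The phase volume transitions of neutral kaons are then calculated with physical final states. The rate found earlier with free quarks is absent. In the narrow-width limit, and at leading order in $m_\pi^2$, the photon channel gives $L_{diag}/L_{phas}=\alpha^2\Delta m^8/(6720\pi^4F_\pi^4m_\pi^4)\simeq7\cdot10^{-119}$. This formula has no free parameter and holds both in the standard model and in the model of dynamical analogy of the Cabibbo–Kobayashi–Maskawa matrices. In the standard model each massless neutrino species adds $5\cdot10^{-81}$. The effect of the $K_S$ width is also calculated.

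PACS: 12.15.Ff, 12.39.Fe, 14.40.Df

## 1. Introduction

Neutral kaon oscillations are described by a $2\times2$ effective Hamiltonian [1]. Its off-diagonal element gives the mass difference $\Delta m$ and the length $L_{diag}$ of coherent oscillations.

Beshtoev [2] considered a second mechanism: real transitions, whose probability is a squared amplitude times a phase volume. For the corresponding length $L_{phas}$ he obtained

$$
\frac{L_{diag}}{L_{phas}}=\frac{3}{32}\,G\,m_s^2,\qquad G=\frac{G_F^2m_c^2\sin^2\theta\cos^2\theta}{8\pi^2},\tag{1}
$$

which is about $10^{-16}$. In his model of dynamical analogy, $\sin\theta$ is replaced by $m_W^2/m_B^2$, where $B$ is a strangeness-changing vector boson. The calculation keeps only the box diagram and treats the final quarks as free.

The charm contribution to $\Delta m$ has since been computed at next-to-next-to-leading order [3], and the long-distance part has been computed on the lattice [4]. These works determine entries of the $2\times2$ Hamiltonian, which contains no incoherent transitions. Corrections to the exponential law were studied in [5]. Incoherent terms have been introduced as free parameters [6] and bounded by experiment [7]. We know of no calculation of the spontaneous transitions $K_L\to K_S$ that generate such terms in the standard model.

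The closest work in method is two-flavour chiral perturbation theory with a heavy kaon [8]. It was applied to the local $\Delta S=2$ operator in [9] and to $K\to\pi\pi$ in [10]. We also use the soft-pion arguments of [11] and the known response of the pion field to electromagnetic fields [12]. The decay $K_L\to\pi^0\pi^0\gamma\gamma$ at ordinary photon energies was treated in [13].

Here we extend the result of [9] from the local operator to the complete second-order weak amplitude, and we use it to replace (1) by a formula containing only measured quantities. The numerical value of $\Delta m$ is an input.

We first give the elements of the chiral theory. We then consider the mixing, the probabilities of real transitions and the scheme of oscillations. Finally we compare the two lengths.

## 2. The Chiral Theory of the $K^0\to\bar K^0$ Amplitude

In the basis $(K^0,\bar K^0)$ let $\mathcal H=M-\frac i2\Gamma$. By $CPT$, $\mathcal H_{11}=\mathcal H_{22}$. At second order in the weak interaction,

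$$
\mathcal H_{21}=\frac1{2m_K}\langle\bar K^0|\,H^{(2)}(0)-\frac i2\int d^4x\;T\,H^{(1)}(x)H^{(1)}(0)\,|K^0\rangle ,\tag{2}
$$

where $H^{(n)}$ changes strangeness by $n$ units. We neglect virtual photons, electroweak penguins, $m_u-m_d$ and gravity. We expand in $m_{u,d}$, but not in $m_s$, $\alpha_s$ or $1/m_c$. Two premises are used.

**(a)** At $m_u=m_d=0$, both $H^{(1)}$ and $H^{(2)}$ are singlets of $SU(2)_R$. This is true of the current-current, gluonic penguin and box operators of the standard model. It is also true of the model of dynamical analogy as used in [2], which changes only the coefficients of left-handed operators.

**(b)** When the soft pion lines of an amplitude are cut, the remainder can be expanded in soft momenta and in $m_{u,d}$, with coefficients that may be complex. This is the usual premise of the effective theory [8–10]. The amplitude (2) has no energetic external pions, and $m_K$ stays away from the $2\pi$ and $3\pi$ branch points as $m_\pi\to0$.

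Under $SU(2)_L\times SU(2)_R$ the pion field and the kaon doublet transform as

$$
u=\exp\frac{i\vec\pi\cdot\vec\tau}{2F_\pi}\to Luh^\dagger=huR^\dagger,\qquad K\to hK,\tag{3}
$$

with $F_\pi=92.2$ MeV. The field $K$ consists of a doublet $a$ which annihilates $(K^+,K^0)$ and a doublet $b^\dagger$ which creates $(K^-,\bar K^0)$.

The operator $H^{(2)}$ has left isospin $I_L=1$, and $H^{(1)}$ has $I_L=\frac12,\frac32$. By (a), the operator in (2) is therefore a sum of $SU(2)_R$ singlets with $I_L=1,2,3$. There is no $I_L=0$ part, because the operator changes $I_3$ by one unit.

Regard the coefficients of these three tensors as spurions, and consider an invariant vertex without derivatives or quark masses. A chiral transformation sets $u=1$, so the vertex is determined by an isospin-invariant coupling of a spurion to $b^\dagger a$. This bilinear contains only isospins 0 and 1, once each. Hence only $I_L=1$ contributes, and the vertex is unique:

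$$
h_{21}\,(ub^\dagger)_2\,(ua)_2 .\tag{4}
$$

The single complex constant $h_{21}$ contains the box diagram and all hard intermediate states, including real $\pi\pi$ states. For neutral kaons, (4) and the vertex of the reverse transition give

$$
\mathcal H_{21}=h_{21}u_{22}^2,\qquad\mathcal H_{12}=h_{12}(u_{22}^*)^2,\qquad
u_{22}^2=1-\frac{i\pi^0}{F_\pi}-\frac{(\pi^0)^2+\pi^+\pi^-}{2F_\pi^2}+O(\pi^3).\tag{5}
$$

The last expression follows from $u_{22}=1-i\pi^0/2F_\pi-\vec\pi^{\,2}/8F_\pi^2+\dots$

Count derivatives and $m_\pi$ as order 1, and a field strength as order 2. A graph with $N$ loops then has the order [14]

$$
\nu=2N+d_W+\sum_{\text{pion vertices}}(d-2)+\sum_{\text{strong kaon vertices}}(d-1),\tag{6}
$$

where $d$ is the order of a vertex and $d_W$ is that of the $\Delta S=2$ vertex. Parity forbids a strong $KK\pi$ vertex. No graph with $\nu\le3$ therefore has a kaon line inside a loop.

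## 3. Oscillations of $K^0,\bar K^0$ Mesons in the Phase Volume Approach with Physical Final States

### A) Mixing of $K^0,\bar K^0$ mesons

The eigenstates of $\mathcal H$ are $K_{S,L}\propto K^0\pm r\bar K^0$, with $r^2=\mathcal H_{21}/\mathcal H_{12}$. Denote their eigenvalues by $\lambda_{S,L}$ and put $\sigma_3={\rm diag}(1,-1)$. With or without $CP$ violation,

$$
\sigma_3K_L=K_S,\qquad\Delta\lambda=\lambda_L-\lambda_S=\Delta m+\tfrac i2(\Gamma_S-\Gamma_L),\qquad(\Delta\lambda)^2=4\mathcal H_{12}\mathcal H_{21}.\tag{7}
$$

**The mass difference.** Without photons, the only nonvanishing loop with $\nu=2$ closes two pion lines of (5). The corresponding loop on a kaon leg vanishes, because the leading $KK\pi\pi$ vertex is antisymmetric in the pion isospins. We have

$$
\langle(\pi^0)^2\rangle=\langle\pi^+\pi^-\rangle=F_\pi^2\,\ell,\qquad\ell=\frac{m_\pi^2}{16\pi^2F_\pi^2}\ln\frac{m_\pi^2}{\mu^2}.\tag{8}
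$$

Both off-diagonal elements are thus multiplied by $1-\ell$. The tree graphs of this order are analytic in $m_\pi^2$. Marking the chiral limit by the index 0, we obtain

$$
\boxed{\;\Delta m=\Delta m_0(1-\ell)+O(m_\pi^2),\qquad\Gamma_S-\Gamma_L=(\Gamma_S-\Gamma_L)_0(1-\ell)+O(m_\pi^2).\;}\tag{9}
$$

The logarithm cancels in $r$, in $\Delta m/(\Gamma_S-\Gamma_L)$, and in the ratio of the long- and short-distance parts of $\Delta m$.

Equation (9) can be checked in two ways.

1. For the local operator, $F_K\propto1-\frac38\ell$ and $B_K\propto1-\frac14\ell$ [9]. Hence $F_K^2B_K\propto1-\ell$.
2. The width difference tests the nonlocal term of (2). For the $\Delta I=\frac12$ interaction, $A(K\to\pi\pi)\propto1-\frac38\ell$ [10], so $\Gamma_S\propto1-\frac34\ell$. The $K_L\to3\pi$ amplitude vanishes for a soft charged pion, and has modulus $|A(K_S\to\pi\pi)|/2F_\pi$ for a soft $\pi^0$ [11]. The nonanalytic part of the soft phase volume $\int d^3k/[(2\pi)^32E_k]$ is $F_\pi^2\ell$. Thus $\Gamma_L$ contains $\frac14\ell\,\Gamma_S$, and $\Gamma_S-\Gamma_L\propto1-\ell$.

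**The two-photon amplitude.** Let the photon energies be much smaller than $m_\pi$. Since the kaons are neutral, gauge invariance makes the amplitude bilinear in the field strengths. By (6), the coefficient from graphs of order $\nu$ scales as $m_\pi^{\nu-4}$, up to logarithms.

A contact vertex with two field strengths has $\nu\ge4$. At $\nu=2$ there are two contributions.

The first is the tree graph with the anomalous vertex $\pm(\alpha/\pi F_\pi)\,\pi^0\,\mathbf E\cdot\mathbf B$ [15]. It replaces $\pi^0/F_\pi$ in (5) by

$$
\varphi=\pm\kappa\,\mathbf E\cdot\mathbf B,\qquad\kappa=\frac{\alpha}{\pi F_\pi^2m_\pi^2}.\tag{10}
$$

None of the probabilities below depends on this sign.

The second is the charged pion loop. In a magnetic field the proper-time propagator [16] gives

$$
\delta\langle\pi^+\pi^-\rangle=\int_0^\infty\frac{ds\,e^{-m_\pi^2s}}{16\pi^2s^2}\left(\frac{eBs}{\sinh eBs}-1\right)=-\frac{e^2B^2}{96\pi^2m_\pi^2}+O(B^4).\tag{11}
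$$

For a general field, Lorentz invariance and parity replace $B^2$ by $\mathbf B^2-\mathbf E^2$.

At $\nu=3$ the $\Delta S=2$ vertex contains one derivative. Its pion part is then a Lorentz vector. No vector can be formed from two constant field strengths, so this order vanishes.

Inserting (10) and (11) in (5), with $e^2=4\pi\alpha$, we find

$$
\delta\mathcal H=\frac{i\varphi}2\,[\sigma_3,\mathcal H]+\frac\kappa{48}(\mathbf B^2-\mathbf E^2)(\mathcal H-\mathcal H_{11})+c\cdot\mathbb 1 .\tag{12}
$$

The corrections have relative order $m_\pi^2$, up to logarithms.

The term $c$ contains the ordinary polarizabilities. The strong two-photon couplings of $K^0$ and $\bar K^0$ are equal by $C$. A weak $\Delta S=0$ term proportional to $\sigma_3$ must contain an extra derivative, by $CPT$. At photon energies of order $\Delta m$ it is smaller than the first term of (12) by a factor of order $G_FF_\pi^2$.

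The second term of (12) multiplies $\Delta\lambda$ by $1+\kappa(\mathbf B^2-\mathbf E^2)/48$ and leaves the eigenstates unchanged. Only the first term causes transitions. By (7),

$$
\boxed{\;\delta\mathcal H\,K_L=\frac i2\,\Delta\lambda\;\varphi\;K_S+(\text{a multiple of }K_L).\;}\tag{13}
$$

All weak couplings and hadronic matrix elements have combined into the measured quantity $\Delta\lambda$.

The pion coupling in (13) also follows from a Goldberger–Treiman argument, which does not use (4). By (a), the isovector current $V_3^\mu+A_3^\mu$ is conserved at $m_{u,d}=0$ even in the presence of $H^{(1)}$ and $H^{(2)}$. Its $K_L\to K_S$ matrix element contains the charge term $-\frac12(p_L+p_S)^\mu$. It also contains the pole term $F_\pi A\,q^\mu/q^2$, up to a phase, where $A$ is the $K_L\to K_S\pi^0$ amplitude and $q=p_L-p_S$. Neglecting the widths, contracting with $q_\mu$ and letting $q^2\to0$ gives

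$$
|A|=\frac{m_L^2-m_S^2}{2F_\pi}=2m_K\,\frac{\Delta m}{2F_\pi}.\tag{14}
$$

This agrees with (13), since $2m_K$ is the relativistic normalization of the states.

### B) Probability of the real transitions

The final state in the calculation leading to (1) has the quantum numbers of $\bar K^0$ and invariant mass $m_K$. The only physical state of this kind is $\bar K^0$ itself, since the hadronic continuum begins at $m_K+m_\pi$. At fixed momentum $\bar K^0$ is a discrete state, and the coupling to it is already included in $\mathcal H$. There is consequently no phase volume rate of order $G^2$.

Phase volume appears only after mixing has split the levels. The available processes are $K_L\to K_S+X$, where $X$ has energy $\Delta m$ and consists of photons or neutrinos. In this subsection we neglect $CP$ violation and the widths, as is done for the lengths in [2]. We use the kaon rest frame and neglect the recoil energy, which is at most $\Delta m^2/2m_K$.

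Emission of one photon is a forbidden $0\to0$ transition. For more photons, an operator of dimension $d$ in the radiation fields gives a phase volume proportional to $\Delta m^{2d-1}$. There is no rotational scalar cubic in $\mathbf E$ and $\mathbf B$. Three or more photons therefore require $d\ge7$, and their rate is $O(\Delta m^{13})$.

**Two photons.** The polarization sum is

$$
\sum|\langle\gamma\gamma|\mathbf E\cdot\mathbf B|0\rangle|^2=2(k_1k_2)^2=2\omega_1^2\omega_2^2(1-\cos\vartheta)^2 .
$$

The angular average of $(1-\cos\vartheta)^2$ is $4/3$. Each massless particle has the measure $\omega_i\,d\omega_i/4\pi^2$. With the factor $\frac12$ for identical photons, the spectral density at total energy $\omega$ is

$$
\rho(\omega)=\frac12\cdot\frac83\cdot\frac1{16\pi^4}\int_0^\omega\omega_1^3(\omega-\omega_1)^3\,d\omega_1=\frac{\omega^7}{1680\pi^4}.\tag{15}
$$

The golden rule and (13) give

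$$
\boxed{\;W_{\gamma\gamma}=2\pi\left(\frac{\kappa\,\Delta m}2\right)^2\rho(\Delta m)=\frac{\alpha^2\,\Delta m^9}{3360\,\pi^5F_\pi^4m_\pi^4}.\;}\tag{16}
$$

As a check, one can fold the two-body rate following from (14) with the decay of a virtual $\pi^0$ of squared mass $s$:

$$
W_{\gamma\gamma}=\int_0^{\Delta m^2}\frac{ds}{\pi m_\pi^4}\;\frac{\Delta m^2\sqrt{\Delta m^2-s}}{8\pi F_\pi^2}\;\frac{\alpha^2s^2}{64\pi^3F_\pi^2}.
$$

Since $\int_0^1x^2\sqrt{1-x}\,dx=16/105$, this reproduces (16).

**A neutrino pair.** This channel is open only for a neutrino lighter than $\Delta m/2=1.7\ \mu$eV. The measured mass splittings allow at most one such neutrino. We treat a massless species in the standard model.

The short-distance interaction is [17]

$$
H_\nu=\frac{G_F}{\sqrt2}\,\frac{\alpha_Z}{2\pi\sin^2\theta_W}\sum_{i,j=d,s}\;\sum_{q=c,t}V_{qi}^*V_{qj}X_q\,(\bar d_id_j)_{V-A}(\bar\nu\nu)_{V-A}.\tag{17}
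$$

Here $\alpha_Z\simeq1/128$, $X_t\simeq1.46$, and $X_c\simeq0.93\cdot10^{-3}$ after averaging over lepton flavours. Power-suppressed long-distance terms are omitted.

Expression (17) is usually quoted for $i\ne j$. Its coefficients are computed at $m_d=m_s=0$, so they are covariant under unitary rotations of $(d_L,s_L)$. It therefore holds also for $i=j$, up to a term proportional to $\delta_{ij}$.

That term, which includes tree-level $Z$ exchange, does not contribute. The currents $\bar d\gamma^\mu d+\bar s\gamma^\mu s$ and $\bar u\gamma^\mu u$ have zero charge in a neutral kaon, and the matrix elements of the axial currents vanish by parity. What remains is

$$
\delta\mathcal H=-C\,\sigma_3\,\bar\nu_L\gamma^0\nu_L,\qquad C=\frac{G_F\alpha_ZY}{\sqrt2\,\pi\sin^2\theta_W},\qquad Y=\sum_{q=c,t}\left(|V_{qs}|^2-|V_{qd}|^2\right)X_q .\tag{18}
$$

The squared neutrino current is $2\omega_1\omega_2(1+\cos\vartheta)$. Using $\sigma_3K_L=K_S$, we get

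$$
W_{\nu\bar\nu}=2\pi C^2\,\frac2{16\pi^4}\int_0^{\Delta m}\omega_1^2(\Delta m-\omega_1)^2\,d\omega_1=\frac{C^2\Delta m^5}{120\pi^3}.\tag{19}
$$

### C) The scheme of $K^0,\bar K^0$ oscillations

Let $W$ be the sum of the rates of the open channels. Since $W\ll\Delta m$, the kaon density matrix obeys the weak-coupling master equation [18]:

$$
\dot\varrho=-i[M,\varrho]+W\left(J\varrho J^\dagger-\tfrac12\{J^\dagger J,\varrho\}\right),\qquad J=|K_S\rangle\langle K_L| .\tag{20}
$$

The diagonal couplings in (12) add no dephasing rate, because their spectral densities vanish at zero energy.

For an initial $K^0=(K_S+K_L)/\sqrt2$, equation (20) gives $\varrho_{SL}=\frac12e^{i\Delta mt-Wt/2}$. Hence

$$
P(K^0\to\bar K^0)=\tfrac12-{\rm Re}\,\varrho_{SL}=\tfrac12\left(1-e^{-Wt/2}\cos\Delta mt\right).\tag{21}
$$

Incoherent $K^0\leftrightarrow\bar K^0$ transitions with rate $w$ would by themselves give $\frac12(1-e^{-2wt})$. The rate sought in the phase volume approach is therefore $w=W/4$. It damps the oscillations and does not set their frequency. With the definition of the length used in [2], a kaon of momentum $p$ has

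$$
L_{phas}=\frac p{m_K}\,\frac4W .\tag{22}
$$

**The $K_S$ width.** For real kaons $\Gamma_S\simeq2\Delta m$, so the $K_S$ must be identified by its decay. Consider the $\pi^0$-pole part of $K_L\to f\gamma\gamma$, with $f=\pi^0\pi^0$ and total photon energy $\omega\ll m_\pi$. We keep $CP$ conserved.

A soft $\pi^0$ field multiplies a weak vertex by a phase fixed by its $I_3$. For the decay vertices of $K^0$ and $\bar K^0$ the phases are $e^{\mp i\varphi/2}$, half of those in (5). This gives the contact term $-\frac i2\varphi A(K_S\to f)$. Adding the $K_S$ pole with the vertex (13), we obtain

$$
A(K_L\to f\gamma\gamma)=\frac{i\varphi}2A(K_S\to f)\left[\frac{\Delta\lambda}{\Delta\lambda-\omega}-1\right]=\frac{i\varphi}2A(K_S\to f)\,\frac\omega{\Delta\lambda-\omega}.\tag{23}
$$

For $\omega\gg|\Delta\lambda|$ this becomes the Callan–Treiman relation [11]. For neutrinos, the vertex (18) multiplies the same pole $1/(\Delta\lambda-\omega)$.

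We square these amplitudes, divide by the branching ratio of $K_S\to f$, and neglect $\Gamma_L$. The rate with emitted energy below $\Omega$ is

$$
W_X(\Omega)=W_X\int_0^\Omega\frac{d\omega}{2\pi}\,\frac{\Gamma_S\,(\omega/\Delta m)^n}{(\omega-\Delta m)^2+\Gamma_S^2/4},\tag{24}
$$

where $n=9$ for $X=\gamma\gamma$ and $n=5$ for $X=\nu\bar\nu$. For $\Gamma_S\to0$ and fixed $\Omega>\Delta m$, this returns (16) and (19).

At the physical width the integrand has no peak, and the transition merges into an ordinary rare decay of $K_L$. A phase volume length for real kaons must therefore be quoted together with $\Omega$.

A natural choice is the upper half-maximum point of the $K_S$ line, $\Omega=\Delta m+\Gamma_S/2$. Put $b=\Gamma_S/2\Delta m=1.055$. Since $b>1$, the denominator in (24) lies between $b^2\Delta m^2$ and $2b^2\Delta m^2$ on the whole interval. Thus

$$
\frac{(1+b)^{n+1}}{2\pi b(n+1)}\le\frac{W_X(\Omega)}{W_X}\le\frac{(1+b)^{n+1}}{\pi b(n+1)}.\tag{25}
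$$

The factor lies between 20 and 41 for photons, and between 1.8 and 3.8 for neutrinos.

## 4. Comparison of the Diagram and Phase Volume Lengths

The length of coherent oscillations is

$$
L_{diag}=\frac{2\pi p}{m_K\Delta m}\simeq0.36\ {\rm m}\times\frac p{m_K}.\tag{26}
$$

By (22), $L_{diag}/L_{phas}=\pi W/2\Delta m$. With $N_\nu$ massless neutrino species, and the other species too heavy to be emitted, the narrow-width ratio is

$$
\boxed{\;\frac{L_{diag}}{L_{phas}}=\frac{\alpha^2\,\Delta m^8}{6720\,\pi^4F_\pi^4m_\pi^4}+N_\nu\,\frac{C^2\Delta m^4}{240\,\pi^2}.\;}\tag{27}
$$

For the numerical values we use [19] $\Delta m=3.484\cdot10^{-12}$ MeV, $m_\pi=135.0$ MeV, $\alpha=1/137.04$ and $\sin^2\theta_W=0.231$. The mixing factors in $Y$ are $0.90$ for charm and $1.6\cdot10^{-3}$ for top. Then $Y\simeq3.2\cdot10^{-3}$ and $C\simeq2.8\cdot10^{-16}\ {\rm MeV}^{-2}$.

| Final state | $W$, MeV | $L_{phas}\,m_K/p$ | $L_{diag}/L_{phas}$ |
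|---|---|---|---|
| free quarks, Eq. (1) | — | — | $\sim10^{-16}$ |
| $K_S\gamma\gamma$ | $1.6\cdot10^{-130}$ | $5\cdot10^{117}$ m | $7\cdot10^{-119}$ |
| $K_S\nu\bar\nu$, per massless species | $1.1\cdot10^{-92}$ | $7\cdot10^{79}$ m | $5\cdot10^{-81}$ |

With the physical width and the cut chosen above, the rates and ratios are multiplied by the factors (25).

The photon entry is the leading term of the chiral expansion. The next term has the natural size $m_\pi^2/m_K^2$ in the amplitude, and the nearby $\eta$ pole may enhance it. We have not calculated it, and we estimate the resulting uncertainty of the rate at some tens of per cent.

The inequality $L_{phas}\gg L_{diag}$ of [2] thus holds, but with a different law. The ratio (1) is of first order in the $\Delta S=2$ amplitude, whereas the photon term of (27) is of eighth order. This term depends on the weak interaction only through $\Delta m$. It is the same in the standard model, in the model of dynamical analogy, and in any other model that satisfies (a) and reproduces the measured mass difference.

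The experiment [7] is sensitive to decoherence rates of about $10^{-18}$ MeV. The rates found here are smaller by more than seventy orders of magnitude. A signal in such an experiment could not be attributed to spontaneous $K_L\to K_S$ transitions.

## 5. Conclusion

The complete $K^0\to\bar K^0$ amplitude has a single leading coupling to soft pions. It fixes the chiral logarithm (9) of the full mass and width differences, and the two-photon amplitude (12).

With physical final states there is no phase volume transition of order $G^2$. The leading real transitions are $K_L\to K_S\gamma\gamma$ and, if a neutrino is light enough, $K_L\to K_S\nu\bar\nu$. Their probabilities are given by (16) and (19), and by (24) when the $K_S$ width is kept. The estimate (1) for the ratio of the two lengths is replaced by (27), which contains no unknown hadronic matrix element.
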